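\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\fM}{\mathfrak{M}}

\begin{document}

\title[The Appell function formula for sheaves on $\bP^2$]{A short proof of the Appell function formula for sheaves on $\bP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Manschot's formula, which expresses the virtual Poincar\'e polynomials of the stacks of semi-stable sheaves on $\bP^2$, for all ranks and Chern classes, through generalized Appell functions. Instead of invoking Joyce's wall-crossing theorem, we show directly that one signed sum is constant along a segment of polarizations. Summation by parts proves that this sum converges and evaluates it at both ends of the segment.
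\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Betti numbers of moduli spaces of sheaves on a rational surface assemble into $q$-series whose modular behaviour is predicted by $\mathcal{N}=4$ gauge theory \cite{VW}. For the projective plane, these series were found by G\"ottsche \cite{Go} in rank 1, by Yoshioka \cite{Y94} in rank 2 and by Manschot \cite{M11,M13} in rank 3. Yoshioka's strategy is to pass to the Hirzebruch surface $\Sigma_1$, count the sheaves which are semi-stable for the fibre class $f$, move the polarization from $f$ to the pull-back $J$ of the hyperplane class, and blow down. The count at $f$ \cite{Mo} and the blow-up formula \cite{Y96} are known for every rank. In \cite{M14}, Manschot carried out the remaining step, from $f$ to $J$, and obtained a closed formula for every rank in terms of generalized Appell functions.

His derivation has two parts. The first is Joyce's wall-crossing theorem \cite[Theorem 6.21]{J}, which comes from the theory of configurations and motivic Hall algebras. That theorem is formulated for ample classes, whereas $f$ and $J$ are only nef, and at $f$ the wall-crossing sum becomes infinite. The second part is a computation involving the discriminant of a filtration, a change of variables and three identities proved by induction. The later account \cite[Appendix A]{BMP} also relies on Joyce's theorem, while \cite{A} obtains related formulas from a modular anomaly equation of physical origin.

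In this note we prove the formula, stated as Theorem \ref{thm:main}, without Joyce's theorem and without that computation. We attach to a Chern character and to each polarization $f+tJ$ a signed sum $G_t$, and make three observations:
\begin{itemize}
\item $G_t$ does not depend on $t$. At a wall, this follows by inserting the Harder--Narasimhan recursion and adding two indicator functions.
\item For large $t$, the sum $G_t$ is the Harder--Narasimhan stratification of the stack of $J$-semi-stable sheaves.
\item For $t=0$, its generating function splits into geometric series, which give the denominators of the Appell functions.
\end{itemize}
No recursion has to be inverted, and there is no induction on the rank. As in \cite{M14}, we quote the count at $f$ and the blow-up formula; neither involves a change of polarization or the Appell functions. Otherwise we use only textbook facts on semi-stable sheaves \cite{HL} and the basic properties of virtual Poincar\'e polynomials.

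Several ideas are borrowed. The signs in $G_t$ are Joyce's coefficients \cite[Definition 4.2]{J}, and our computation at a wall is a special case of his rule for composing them \cite[Section 4]{J}. Crossing walls one at a time by Harder--Narasimhan filtrations is standard \cite{Y96,J}. The geometric series are those of \cite{M14}, and their prototype is Zagier's formula for bundles on a curve \cite{Z}, whose proof also varies a real parameter. That a product of differences of signs confines a sum to a region where an indefinite form is positive is the usual mechanism behind indefinite theta functions \cite{GZ}; Toda \cite{T} uses it for sheaves on $\bP^2$. What we add is the direct treatment of $G_t$, in which the single identity (\ref{eq:delta}) controls the whole segment, both nef end points included.

The note is organized as follows. Section \ref{sec:exp} contains the summation by parts. Section \ref{sec:change} shows that $G_t$ is constant. Section \ref{sec:gen} introduces the generating functions, proves the formula and ends with an example.

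\section{The exponents in terms of Chern classes}
\label{sec:exp}

Let $\phi:\Sigma_1\to\bP^2$ be the blow-up of a point of the complex projective plane, with exceptional curve $C$ and fibre class $f$, so that $C^2=-1$, $C\cdot f=1$ and $f^2=0$. Put $J=\phi^*H=C+f$. The canonical class is $K=-2J-f$, and a class $\xi=xC+yf$ satisfies
\[
\xi\cdot f=x,\qquad \xi\cdot J=y,\qquad \xi^2=2xy-x^2 .
\]
All Chern characters $\gamma=(r,c_1,\mathrm{ch}_2)$ below have rank $r\geq 1$ and integral $c_1,c_2$. We write
\[
\mu(\gamma)=\frac{c_1}{r},\qquad
\delta(\gamma)=c_2-\frac{r-1}{2r}c_1^2=\frac r2\,\mu(\gamma)^2-\mathrm{ch}_2 .
\]
Thus $\delta=r\Delta$, with $\Delta$ the discriminant.

Consider an ordered decomposition $\gamma=\gamma_1+\dots+\gamma_\ell$ with ranks $r_i$. Define $x_i,y_i,h_i\in\frac{1}{r!}\bZ$ by
\[
\mu(\gamma_i)-\mu(\gamma)=x_iC+y_if,\qquad h_i=r_1y_1+\dots+r_iy_i ,
\]
so that $h_0=h_\ell=0$, and set
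\[
\kappa(\gamma_\bullet)=-\sum_{i<j}r_ir_j\bigl(\mu(\gamma_j)-\mu(\gamma_i)\bigr)\cdot K .
\]

\begin{lemma}
\label{lem:parts}
For $0\leq t<\infty$, let $u_i=x_i+ty_i$ and $Q_t(x,y)=\frac12x^2+ty^2$. Then
\begin{align}
\delta(\gamma)&=\sum_{i=1}^\ell\delta(\gamma_i)+\sum_{i=1}^\ell r_i\,Q_t(x_i,y_i)+\sum_{i=1}^{\ell-1}(u_{i+1}-u_i)\,h_i, \label{eq:delta}\\
\kappa(\gamma_\bullet)&=\sum_{i<j}r_ir_j(x_j-x_i)-2\sum_{i=1}^{\ell-1}(r_i+r_{i+1})\,h_i. \label{eq:kappa}
\end{align}
\end{lemma}

\begin{proof}
Since $\mathrm{ch}_2$ is additive,
\[
\delta(\gamma)-\sum_i\delta(\gamma_i)=-\frac12\sum_ir_i(x_iC+y_if)^2=\sum_ir_iQ_t(x_i,y_i)-\sum_iu_i\,r_iy_i .
\]
Insert $r_iy_i=h_i-h_{i-1}$ and sum by parts to get (\ref{eq:delta}). For (\ref{eq:kappa}), use $-K=f+2J$ and
$\sum_{i<j}r_ir_j(y_j-y_i)=-\sum_ir_ih_i-\sum_jr_jh_{j-1}$.
\end{proof}

\section{Semi-stable sheaves on $\Sigma_1$ along a segment of polarizations}
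\label{sec:change}

\subsection{Invariants and walls}

Put $J_t=f+tJ$ and $J_\infty=J$, and let $\mu_t=\mu\cdot J_t$. The class $J_t$ is ample for $0<t<\infty$. A torsion free sheaf $E$ is \emph{semi-stable at $t$} if $\mu_t(F)\leq\mu_t(E)$ for all $0\neq F\subset E$. For $t\in\bQ_{\geq0}\cup\{\infty\}$, let $\fM_t(\gamma)$ be the stack of such sheaves with Chern character $\gamma$, and define
\[
\CI_t(\gamma)=w^{\chi(\gamma,\gamma)}P\bigl(\fM_t(\gamma)\bigr)\in\bQ((w^{-1})).
\]
Here $\chi$ is the Euler form and $P$ is the virtual Poincar\'e polynomial, with $P(\mathbb{A}^1)=w^2$; its degree in $w$ is twice the dimension of the stack. An infinite sum in $\bQ((w^{-1}))$ converges if the degrees of its terms tend to $-\infty$, and it may then be rearranged freely. The stack $\fM_0(\gamma)$ need not be of finite type, and $P$ is defined for it, as usual, by such a sum over strata of finite type \cite{BD}.

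For $0<t<\infty$, Harder--Narasimhan (HN) filtrations exist, $\fM_t(\gamma)$ is of finite type, and it is empty unless $\delta(\gamma)\geq0$, by Bogomolov's inequality \cite[Sections 1.6, 3.3, 3.4]{HL}. Accordingly, \emph{from now on all terms of a decomposition are required to satisfy $\delta(\gamma_i)\geq0$.}

We recall how an HN stratum is counted for such $t$. Its factors $E_1,\dots,E_\ell$ satisfy $\mathrm{Ext}^2(E_j,E_i)=\mathrm{Hom}(E_i,E_j\otimes K)^*=0$ for $i<j$, because $K\cdot J_t<0$. The extensions of $E_j$ by the preceding step of the filtration therefore form a stack $[\mathrm{Ext}^1/\mathrm{Hom}]$ with polynomial $w^{-2\chi(\gamma_j,\gamma_1+\dots+\gamma_{j-1})}$. Riemann--Roch gives $\sum_{i<j}(\chi(\gamma_i,\gamma_j)-\chi(\gamma_j,\gamma_i))=\kappa(\gamma_\bullet)$, so
\begin{equation}
\label{eq:stratum}
w^{\chi(\gamma,\gamma)}P(\text{sheaves of HN type $\gamma_\bullet$ at $t$})=w^{\kappa(\gamma_\bullet)}\prod_i\CI_t(\gamma_i).
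\end{equation}

For the rest of this section fix $\gamma$, of rank $r$, and put $D=\max(\delta(\gamma),0)$. Call a Chern character or a sheaf \emph{small} if it has rank at most $r$ and $\delta\leq D$. Up to tensoring with line bundles, there are finitely many small Chern characters with $\delta\geq0$. Each $\CI_t$ thus takes finitely many values on them.

Call $t\in(0,\infty)$ a \emph{wall} if $x+ty=0$ and $Q_t(x,y)\leq2D$ for some non-zero $(x,y)\in\frac1{r!}\bZ^2$. In that case $xy\neq0$ and $Q_t(x,y)=\frac12x^2+|xy|$, so there are finitely many walls. They divide $(0,\infty)$ into open intervals, the \emph{chambers}. The inequality $Q_t(v-v')\leq2Q_t(v)+2Q_t(v')$ gives the following criterion for $0<t<\infty$.
\begin{itemize}
\item[(W)] If a decomposition of a small Chern character has $\sum_ir_iQ_t(x_i,y_i)\leq D$, and two of its terms have the same $\mu_t$ but different $\mu$, then $t$ is a wall.
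\end{itemize}

The next lemma is the usual HN recursion at a wall (cf.\ \cite{Y96}). We include a proof in order to cover $t=0$ and $t=\infty$.

\begin{lemma}
\label{lem:HN}
Let $t'$ lie in a chamber $U$, and let $t\neq t'$ lie in its closure $\overline U\subset[0,\infty]$. For every small $\alpha$,
\begin{equation}
\label{eq:HN}
\CI_t(\alpha)=\sum_{\substack{\alpha_1+\dots+\alpha_m=\alpha\\ \mu_t(\alpha_1)=\dots=\mu_t(\alpha_m)\\ \mu_{t'}(\alpha_1)>\dots>\mu_{t'}(\alpha_m)}}w^{\kappa(\alpha_\bullet)}\prod_{i=1}^m\CI_{t'}(\alpha_i).
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be a small torsion free sheaf. It embeds in a sum of line bundles, and $f$ and $J$ are nef. So the pairs $(c_1(F)\cdot f,\,c_1(F)\cdot J)$, for $F\subset E$ of a given rank, form a subset of $\bZ^2$ bounded above in both coordinates. Such a set has finitely many maximal elements. Only these matter for semi-stability, and only these occur as HN steps for an ample $J_s$, since an HN step has the largest degree in its rank.

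It follows that the $s\in[0,\infty]$ at which $E$ is semi-stable form a closed interval, possibly empty, with rational or infinite end points. It also follows that for $s$ in this interval and rational $s'>0$ close to $s$, the HN factors of $E$ at $s'$ all have the same $\mu_s$. Indeed, each step $F$ satisfies $\mu_{s'}(F)\geq\mu_{s'}(E)$ and $\mu_s(F)\leq\mu_s(E)$, and has one of finitely many slopes $\mu(F)$.

Whenever the terms of a decomposition have the same $\mu_s$, the last sum in (\ref{eq:delta}) vanishes: use the parameter $s$ if it is finite, and note that all $h_i=0$ if $s=\infty$. So the factors above are small, and by (W) there is only one if $s\in U$. The interval therefore has no end point in $U$. In other words, \emph{a small sheaf which is semi-stable at one point of $U$ is semi-stable on all of $\overline U$.}

Now let $E$ have Chern character $\alpha$. If $E$ is semi-stable at $t$, take $s=t$ and $s'$ between $t$ and $t'$. The HN factors at $s'$ remain semi-stable at $t'$, and their slopes remain in the same order. Hence the HN factors of $E$ at $t'$ have the same $\mu_t$. Conversely, if they have the same $\mu_t$, then they are small, hence semi-stable at $t$, and so is $E$. Equation (\ref{eq:HN}) now follows from (\ref{eq:stratum}).

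For $t>0$ the sum is finite by (\ref{eq:delta}). For $t=0$ all $x_i$ vanish and the $y_i$ decrease, so $h_1,\dots,h_{m-1}>0$ and the sum converges by (\ref{eq:kappa}).
\end{proof}

\subsection{A sum which does not depend on the polarization}

Write $[A]=1$ if the statement $A$ is true, and $[A]=0$ otherwise. For rational $t\geq0$, define
\begin{align*}
G_t&=\sum_{\gamma_1+\dots+\gamma_\ell=\gamma}S_t(\gamma_\bullet)\,w^{\kappa(\gamma_\bullet)}\prod_{i=1}^\ell\CI_t(\gamma_i),\\
S_t(\gamma_\bullet)&=\prod_{i=1}^{\ell-1}\Bigl([\mu_t(\gamma_i)>\mu_t(\gamma_{i+1})]-[h_i>0]\Bigr).
\end{align*}

\begin{proposition}
\label{prop:G}
For every rational $t\geq0$, the sum $G_t$ converges and equals $\CI_\infty(\gamma)$.
\end{proposition}

\begin{proof}
\emph{Convergence.} The $i$-th factor of $S_t$ is non-zero only if $u_i>u_{i+1}$ and $h_i\leq0$, or $u_i\leq u_{i+1}$ and $h_i>0$. In both cases $(u_{i+1}-u_i)h_i\geq0$. So if $S_t(\gamma_\bullet)\neq0$, every term on the right of (\ref{eq:delta}) is non-negative. In particular the $\gamma_i$ are small, and
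\begin{equation}
\label{eq:bound}
\sum_ir_iQ_t(x_i,y_i)\leq D .
\end{equation}
For $t>0$ this leaves finitely many decompositions. For $t=0$ the $x_i=u_i$ are bounded, and $h_i$ is bounded if $x_i\neq x_{i+1}$ and positive if $x_i=x_{i+1}$. So $G_0$ converges by (\ref{eq:kappa}).

\emph{Independence of $t$.} For a fixed decomposition, $S_t$ is constant on each chamber. Indeed, if it jumps at $s>0$, then two neighbouring terms have the same $\mu_s$ and different $\mu$, and (\ref{eq:bound}) holds at $s$ by continuity. So $s$ is a wall by (W).

Let $t<\infty$ and $t'$ be as in Lemma \ref{lem:HN}, and substitute (\ref{eq:HN}) for each $\CI_t(\gamma_i)$ in $G_t$. This preserves convergence, since the dimension of a stratum is at most that of the stack. The result is a sum over decompositions $\gamma=\alpha_1+\dots+\alpha_m$, cut into consecutive blocks $\gamma_j$ on each of which $\mu_t$ is constant. Any such block has $\delta(\gamma_j)\geq0$ by (\ref{eq:delta}). By bilinearity of the summands of $\kappa$, each term is a multiple of $w^{\kappa(\alpha_\bullet)}\prod_i\CI_{t'}(\alpha_i)$. The multiple is a product over the $m-1$ gaps, in which the gap after $\alpha_i$ contributes
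\begin{align*}
&[\mu_t(\alpha_i)>\mu_t(\alpha_{i+1})]-[h_i>0]&&\text{if it is cut},\\
&[\mu_t(\alpha_i)=\mu_t(\alpha_{i+1})]\,[\mu_{t'}(\alpha_i)>\mu_{t'}(\alpha_{i+1})]&&\text{if it is not}.
\end{align*}
Here $h_i$ refers to $\alpha_\bullet$. The two lines add up to $[\mu_s(\alpha_i)>\mu_s(\alpha_{i+1})]-[h_i>0]$, for $s$ strictly between $t$ and $t'$ and close to $t$. Summing over all ways of cutting thus gives the coefficient $S_s(\alpha_\bullet)=S_{t'}(\alpha_\bullet)$. Hence $G_t=G_{t'}$. As there are finitely many walls, $G_t$ is constant.

\emph{The value.} Take $t>D\,(r!)^2$ in the unbounded chamber. Then (\ref{eq:bound}) forces all $y_i=0$, that is, $\mu_\infty(\gamma_1)=\dots=\mu_\infty(\gamma_\ell)$. For such decompositions all $h_i$ vanish, so $S_t=[\mu_t(\gamma_1)>\dots>\mu_t(\gamma_\ell)]$. Thus $G_t$ is the right hand side of (\ref{eq:HN}) for $\CI_\infty(\gamma)$.
\end{proof}

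\section{Generating functions and Appell functions}
\label{sec:gen}

Let $q=e^{2\pi i\tau}$ and $w=e^{2\pi iz}$, with fractional powers defined through $\tau$ and $z$. The generating functions for $\Sigma_1$ are the $q$-series
\[
H_{r,c_1}(z,\tau;J_t)=\sum_{c_2}\CI_t(\gamma)\,q^{\delta(\gamma)-r/6}.
\]
The function $H_{r,c_1}(z,\tau;\bP^2)$ is defined likewise from the $\mu$-semi-stable sheaves on $\bP^2$, with $r/8$ in place of $r/6$.

We now state the two results which we quote, in the normalization of \cite{M14}. Let $\eta(\tau)=q^{1/24}\prod_{n\geq1}(1-q^n)$ and $\theta_1(z,\tau)=i\sum_{n\in\bZ+\frac12}(-1)^{n-\frac12}q^{n^2/2}w^n$. The first result, conjectured in \cite{M13} and proved by Mozgovoy \cite[Theorem 1.1]{Mo}, is that $H_{r,c_1}(z,\tau;f)$ vanishes unless $r$ divides $c_1\cdot f$, in which case it equals
\begin{equation}
\label{eq:Hr}
H_r(z,\tau)=\frac{i\,(-1)^{r-1}\,\eta(\tau)^{2r-3}}{\theta_1(2rz,\tau)\prod_{j=1}^{r-1}\theta_1(2jz,\tau)^2}.
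\end{equation}
The second is the blow-up formula (\cite[Proposition 3.4]{Y96}, see also \cite[Section 7]{Mo}): for $k\in\bZ$,
\begin{equation}
\label{eq:blowup}
H_{r,\phi^*c_1-kC}(z,\tau;J)=B_{r,k}(z,\tau)\,H_{r,c_1}(z,\tau;\bP^2),
\end{equation}
where
\[
B_{r,k}(z,\tau)=\frac1{\eta(\tau)^r}\sum_{\substack{m_1+\dots+m_r=0\\ m_i\in\bZ+k/r}}q^{\frac12\sum_im_i^2}\,w^{\sum_{i<j}(m_i-m_j)} .
\]

For positive integers $r_1,\dots,r_\ell$ with sum $r$, and $a,b\in\bZ$, the generalized Appell function which we need is
\begin{equation}
\label{eq:Psi}
\Psi_{(r_1,\dots,r_\ell),(a,b)}=\sum_{\substack{r_1b_1+\dots+r_\ell b_\ell=b\\ b_i\in\bZ}}w^{\sum_{i<j}r_ir_j(b_j-b_i)}\,q^{\frac12\sum_ir_i(b_i-b/r)^2}\prod_{i=1}^{\ell-1}\frac{X_i^{\nu_i}}{1-X_i},
\end{equation}
with
\[
X_i=w^{2(r_i+r_{i+1})}q^{b_i-b_{i+1}},\qquad \nu_i=\Bigl\{\frac ar\,(r_{i+1}+\dots+r_\ell)\Bigr\},
\]
and $\{\lambda\}=\lambda-\lfloor\lambda\rfloor$. Since the quadratic form in the exponent of $q$ is positive definite, $\Psi$ is meromorphic for $z\in\mathbb{C}$ and $\mathrm{Im}\,\tau>0$. This form equals $\sum_i\frac{r_i(r-r_i)}{2r}b_i^2-\frac1r\sum_{i<j}r_ir_jb_ib_j$, so (\ref{eq:Psi}) is the expression in \cite[Proposition 4.1]{M14}.

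\begin{theorem}[Manschot \cite{M14}]
\label{thm:main}
For all $r\geq1$ and $a,b\in\bZ$,
\begin{equation}
\label{eq:main}
H_{r,bC-af}(z,\tau;J)=\sum_{\substack{r_1+\dots+r_\ell=r\\ r_i\geq1}}\Psi_{(r_1,\dots,r_\ell),(a,b)}(z,\tau)\prod_{i=1}^\ell H_{r_i}(z,\tau).
\end{equation}
For all $d,k\in\bZ$, the function $H_{r,dH}(z,\tau;\bP^2)$ equals the right hand side with $(a,b)=(-d,d-k)$, divided by $B_{r,k}(z,\tau)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:G} we have $\CI_\infty(\gamma)=G_0$. Multiply by $q^{\delta(\gamma)-r/6}$, expand $\delta(\gamma)$ and $\kappa$ by Lemma \ref{lem:parts} with $t=0$, and sum over $c_2$. The $c_2(\gamma_i)$ are then summed independently. By (\ref{eq:Hr}), these sums give $\prod_iH_{r_i}$ if $c_1(\gamma_i)=r_ib_iC-a_if$ with $a_i,b_i\in\bZ$ for all $i$, and zero otherwise.

Fix the $r_i$ and $b_i$, so that $x_i=b_i-b/r$. As the $a_i$ run over the integers with sum $a$, the numbers
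\[
n_i=-h_i=a_1+\dots+a_i-\frac ar\,(r_1+\dots+r_i),\qquad 1\leq i<\ell,
\]
run independently over $\nu_i+\bZ$. The coefficient of $\prod_iH_{r_i}$ is therefore
\begin{equation}
\label{eq:geom}
w^{\sum_{i<j}r_ir_j(b_j-b_i)}\,q^{\frac12\sum_ir_i(b_i-b/r)^2}\prod_{i=1}^{\ell-1}\ \sum_{n\in\nu_i+\bZ}\bigl([b_i>b_{i+1}]-[n<0]\bigr)X_i^n .
\end{equation}
The inner sum is $X_i^{\nu_i}(1+X_i+\dots)$ if $b_i>b_{i+1}$, and $-X_i^{\nu_i}(X_i^{-1}+X_i^{-2}+\dots)$ otherwise. Both equal $X_i^{\nu_i}/(1-X_i)$. Summing over the $b_i$ and $r_i$ gives (\ref{eq:main}), and the statement for $\bP^2$ follows from (\ref{eq:blowup}).
\end{proof}

In \cite{M14}, $\Psi$ is first defined as the lattice sum weighted by $S_0$, which is the sum of (\ref{eq:geom}) over the $b_i$. For $1<|w|<|q|^{-1/2r}$, the geometric series converge absolutely, with a bound independent of the $b_i$. The lattice sum thus equals (\ref{eq:Psi}) on this domain as a function, and not only as a formal series.

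As an illustration, take $r=2$, $d=1$ and $k=0$, so that $(a,b)=(-1,1)$. Only $(r_1,r_2)=(1,1)$ contributes, with $b_1-b_2=2n+1$ and $\nu_1=\frac12$. We recover Yoshioka's formula \cite{Y94}:
\begin{align*}
H_{2,H}(z,\tau;\bP^2)&=\frac{H_1(z,\tau)^2}{B_{2,0}(z,\tau)}\sum_{n\in\bZ}\frac{w^{1-2n}\,q^{n^2+2n+\frac34}}{1-w^4q^{2n+1}}\\
&=\frac{q^{1/2}}{w-w^{-1}}\Bigl(1+(w^4+2w^2+3+2w^{-2}+w^{-4})\,q+\dots\Bigr).
\end{align*}
The first term comes from the single stable sheaf $T_{\bP^2}(-1)$ with $c_2=1$. The second gives the even Betti numbers $1,2,3,2,1$ of the moduli space with $c_2=2$.

\begin{thebibliography}{99}

\bibitem{A} S.~Alexandrov, \emph{Rank $N$ Vafa--Witten invariants, modularity and blow-up}, arXiv:2006.10074.

\bibitem{BMP} G.~Beaujard, J.~Manschot and B.~Pioline, \emph{Vafa--Witten invariants from exceptional collections}, Commun. Math. Phys. \textbf{385} (2021), arXiv:2004.14466.

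\bibitem{BD} K.~Behrend and A.~Dhillon, \emph{On the motivic class of the stack of bundles}, Adv. Math. \textbf{212} (2007).

\bibitem{Go} L.~G\"ottsche, \emph{The Betti numbers of the Hilbert scheme of points on a smooth projective surface}, Math. Ann. \textbf{286} (1990).

\bibitem{GZ} L.~G\"ottsche and D.~Zagier, \emph{Jacobi forms and the structure of Donaldson invariants for 4-manifolds with $b_+=1$}, Selecta Math. \textbf{4} (1998).

\bibitem{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{J} D.~Joyce, \emph{Configurations in abelian categories. IV. Invariants and changing stability conditions}, Adv. Math. \textbf{217} (2008), arXiv:math/0410268.

\bibitem{M11} J.~Manschot, \emph{The Betti numbers of the moduli space of stable sheaves of rank 3 on $\bP^2$}, Lett. Math. Phys. \textbf{98} (2011).

\bibitem{M13} J.~Manschot, \emph{BPS invariants of semi-stable sheaves on rational surfaces}, Lett. Math. Phys. \textbf{103} (2013), arXiv:1109.4861.

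\bibitem{M14} J.~Manschot, \emph{Sheaves on $\bP^2$ and generalized Appell functions}, Adv. Theor. Math. Phys. \textbf{21} (2017), arXiv:1407.7785.

\bibitem{Mo} S.~Mozgovoy, \emph{Invariants of moduli spaces of stable sheaves on ruled surfaces}, arXiv:1302.4134.

\bibitem{T} Y.~Toda, \emph{Generalized Donaldson--Thomas invariants on the local projective plane}, arXiv:1405.3366.

\bibitem{VW} C.~Vafa and E.~Witten, \emph{A strong coupling test of $S$-duality}, Nucl. Phys. B \textbf{431} (1994).

\bibitem{Y94} K.~Yoshioka, \emph{The Betti numbers of the moduli space of stable sheaves of rank 2 on $\bP^2$}, J. Reine Angew. Math. \textbf{453} (1994).

\bibitem{Y96} K.~Yoshioka, \emph{Chamber structure of polarizations and the moduli of stable sheaves on a ruled surface}, Internat. J. Math. \textbf{7} (1996).

\bibitem{Z} D.~Zagier, \emph{Elementary aspects of the Verlinde formula and of the Harder--Narasimhan--Atiyah--Bott formula}, Israel Math. Conf. Proc. \textbf{9} (1996).

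\end{thebibliography}

\end{document}
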